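\documentclass[11pt,twoside]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
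\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\liez}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Surface groups in $\PGL(n,\R)$]
{Surface groups in the projective general linear group:
a short count of the components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliveira proved that, for $n\geq 4$ even, the space of reductive
representations in $\PGL(n,\R)$ of a closed oriented surface group of genus
$g\geq 2$ has $2^{2g+1}+2$ connected components. We give a short proof, in
which the energy of harmonic metrics is minimized directly among flat
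connections. It uses neither the Hitchin--Kobayashi correspondence nor any
moduli space of holomorphic bundles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a closed oriented surface $X$ of genus $g\geq 2$, and write
$$\cR=\Hom^{\mathrm{red}}(\pi_1X,\PGL(n,\R))/\PGL(n,\R)$$
for the space of conjugacy classes of homomorphisms whose adjoint
representation is completely reducible. The purpose of this paper is to give
a short proof of the following result of Oliveira \cite{Ol}, including the
count in each topological class (see Theorem \ref{main}).

\begin{theorem}\label{intro}
For every even $n\geq 4$, the number of connected components of $\cR$ is
$2^{2g+1}+2$.
\end{theorem}

For compact connected groups, results of this kind go back to Ramanathan
\cite{Ra} and to Atiyah and Bott \cite{AB}. Goldman \cite{Go88} treated
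$\PSL(2,\R)$ and Xia \cite{Xia} treated $\PGL(2,\R)$. Hitchin \cite{Hi92}
treated $\PSL(n,\R)$ by finding the minima of the energy on the moduli space
of Higgs bundles. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG04} simplified
his classification of the stable minima, by means of a criterion from
\cite{BGG03}, and extended the count to $\GL(n,\R)$. The proof in \cite{Ol}
builds on these works. It classifies real projective bundles, studies the
moduli space of Higgs bundles for the auxiliary group
$\GL(n,\R)\times_{\Z_2}\U(1)$, and returns to representations through the
Hitchin--Kobayashi correspondence. Another approach, through the monodromy of
the Hitchin fibration, is described by Baraglia \cite{Ba}; by itself it only
detects the components which meet the regular locus.

We keep Hitchin's idea of minimizing the energy, but we deform only flat
connections. Thus we never have to produce a representation from a Higgs
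bundle, and we need no stability conditions, no moduli space of Higgs bundles,
no auxiliary group and no classification of bundles. There are three steps.
In Section \ref{compact} we count the components of the space of orthogonal
representations, by an elementary argument in $\Spin(n)$. In Section
\ref{energy} we show that a representation of least energy in its component
is orthogonal or Fuchsian. The point is that, at such a representation, the
change in energy among flat connections is exactly a quadratic form, whose
negative directions are supplied by the Riemann--Roch theorem. In Section
\ref{hitchin} we separate the Fuchsian representation from the orthogonal
ones by an open and closed condition. Apart from textbook material, we quote
only the basic properties of $\cR$ and of harmonic metrics stated in Section
\ref{prelim}.

Several ingredients have earlier sources. The grading at a minimum and the
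weights of the Hessian are due to Hitchin \cite{Hi87,Hi92}, and Spinaci
\cite{Sp} computed the variations of the energy on the space of
representations. The induction in Proposition \ref{irred} and its use of Euler
characteristics are adapted from \cite{BGG03,BGG04}. The direction used in
Proposition \ref{red} is the one used for Higgs bundles in \cite[\S10]{Hi92},
\cite[\S11]{Si94} and \cite{Ol}. Lemma \ref{integrate} is an easy case of the
deformation theory of Goldman and Millson \cite{GM}. In Section \ref{compact}
we use twist deformations as in \cite{Go86}, and the familiar description of
almost commuting pairs (see \cite{BFM}); the connectedness proved there can
also be deduced from the convexity theorem of \cite{AMM}. Each of these
ingredients is proved below in the form in which it is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations and harmonic metrics}\label{prelim}
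%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Representations}
Let $\Gamma$ be the fundamental group of $X$ minus a point. It is free on
standard generators $a_1,b_1,\dots,a_g,b_g$, and killing $\prod[a_i,b_i]$
gives $\pi_1X$. By a \emph{representation} of rank $n\geq 1$ we mean a
homomorphism $\rho:\Gamma\to\GL(n,\R)$ such that $A_i=\rho(a_i)$ and
$B_i=\rho(b_i)$ satisfy
$$\prod_{i=1}^g[A_i,B_i]=\epsilon I,\qquad \epsilon=\pm1.$$
A \emph{deformation} of $\rho$ is a point of its connected component in the
space of representations.

Commutators have determinant one, so every homomorphism
$\pi_1X\to\PGL(n,\R)$ lifts to a representation $\rho$, which is unique up to
a character $\Gamma\to\R^*$. The homomorphism is reductive exactly when $\rho$
is semisimple. For arbitrary $\rho$, let $[\rho]\in\cR$ be the class of its
semisimplification. The space $\cR$ is Hausdorff and $\rho\mapsto[\rho]$ is
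continuous \cite{Ri,RS}. On semisimple representations it is a quotient map,
because $\GL(n,\R)\to\PGL(n,\R)$ has local sections.

\subsection{Harmonic metrics}
Choose a complex structure on $X$, with canonical bundle $K$, and a conformal
metric. The Hodge star acts as $-\ii$ on $(1,0)$-forms and as $\ii$ on
$(0,1)$-forms. A representation makes $\Gamma$ act on the flat bundle
$W=\widetilde X\times\R^n$ and on $V=W\otimes\C$. We write $\nabla$ for the
flat connection and for its exterior derivative; ``closed'', ``exact'' and
``parallel'' refer to $\nabla$ unless stated otherwise. All metrics,
subbundles and bundle maps are understood to be $\Gamma$-invariant. The kernel
of $\Gamma\to\pi_1X$ acts by $\pm1$. Hence $\End W$, $\mathbb P(V)$ and the
tensor product of any two subbundles of $V$ are bundles on $X$, and a
subbundle $N\subset V$ has a degree $\deg N=\frac12\deg\big((\det N)^2\big)$.

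A metric $h$ on $W$ gives a decomposition $\nabla=D+\psi$, where $D$ is a
metric connection and $\psi$ is a $1$-form with symmetric values. Flatness
implies $D\psi=0$. The \emph{energy} of $h$ is
$\|\psi\|^2=\int_X\tr(\psi\wedge*\psi)$, and $E(\rho)$ denotes its infimum
over all $C^1$ metrics. The metric is \emph{harmonic} if $D{*\psi}=0$. In that
case we give $V$ the holomorphic structure $\bar\partial=D^{0,1}$. The complex
bilinear extension $Q$ of $h$ and the $Q$-symmetric map
$\Phi=\psi^{1,0}:V\to V\otimes K$ are then holomorphic, and
$\psi=\Phi+\bar\Phi$, with $\bar\Phi$ the Hermitian adjoint of $\Phi$.

\begin{theorem}\label{harm}\mbox{}
\begin{enumerate}
\item A representation $\rho$ has a harmonic metric if and only if it is
semisimple. This metric has energy $E(\rho)$ and is unique up to automorphisms
of $\rho$. If $\rho$ commutes with a complex structure $J$ on $\R^n$, it can
be chosen $J$-invariant.
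\item For a harmonic metric, every $\Phi$-invariant holomorphic subbundle
$N\subset V$ has $\deg N\leq 0$. If $\deg N=0$, then $N$ is parallel.
\item Let $h_i$ be harmonic metrics of bounded energy for representations
$\rho_i$. After conjugating and passing to a subsequence, $\rho_i$ converges
to some $\rho$, and $h_i$ converges in $C^\infty_{\mathrm{loc}}(\widetilde X)$
to a harmonic metric for $\rho$.
\end{enumerate}
\end{theorem}

Item (1) is the theorem of Donaldson \cite{Do} and Corlette \cite{Co}, for the
action of $\pi_1X$ on $\GL(n,\R)/\Or(n)$ or on $\GL(n/2,\C)/\U(n/2)$. Item (2)
is the Chern--Weil formula \cite[Lemma 3.2]{Si88}: $-\deg N$ is a positive
multiple of $\|\bar\partial\pi\|^2+\|[\Phi,\pi]\|^2$, where $\pi$ is the
orthogonal projection onto $N$. Item (3) comes from the estimate of Eells and
Sampson \cite{ES}, which bounds $\sup|\psi|^2$ by a multiple of the energy.
One makes each $h_i$ standard at a base point and applies the Arzel\`a--Ascoli
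theorem and elliptic regularity (cf.\ \cite[\S2]{Sp}).

\begin{remark}\label{identify}
Let $\rho_i\to\rho$, and let $\theta\in C_c^\infty(\widetilde X)$ be a function
whose $\pi_1X$-translates sum to $1$. For large $i$, the matrices
$\sum_{\gamma\in\pi_1X}\theta(\gamma^{-1}x)\rho(\gamma)\rho_i(\gamma)^{-1}$
define isomorphisms from the bundle of $\rho_i$ to that of $\rho$, which tend
to the identity. Hence $E$ is locally bounded. Also, in (3) we may regard the
connections and metrics as converging smoothly on one fixed bundle.
\end{remark}

\begin{definition}
A representation is \emph{minimal} if it is semisimple and none of its
deformations has a smaller value of $E$.
\end{definition}

\begin{lemma}\label{exist}
Every component of $\cR$ contains the class of a minimal representation.
Every direct summand of a minimal representation is minimal.
\end{lemma}

\begin{proof}
Semisimplification does not increase $E$: in the orthogonal splitting of a
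Jordan--H\"older filtration, it replaces $\nabla$ and $\psi$ by their block
diagonal parts. So the infimum of $E(\rho)$, over all $\rho$ with $[\rho]$ in
a given component, is approached by semisimple representations. By Theorem
\ref{harm}(3) it is attained by one, and this one is minimal since
$\rho\mapsto[\rho]$ is continuous.

Let $\rho_1\oplus\rho_2$ be minimal and let $\rho_1'$ be a deformation of
$\rho_1$. A sum of harmonic metrics is harmonic, so
$E(\rho_1)+E(\rho_2)=E(\rho_1\oplus\rho_2)\leq E(\rho_1'\oplus\rho_2)\leq
E(\rho_1')+E(\rho_2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological invariants and orthogonal representations}\label{compact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Topological invariants}
Let $n\geq4$ be even. Write $\pm\omega_n$ for the two elements of $\Spin(n)$
over $-I$; they anticommute with $\Pin(n)\setminus\Spin(n)$. Given a
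representation $\rho$, let $\mu_1\in H^1(X,\Z_2)$ be the sign of $\det\rho$.
If $\epsilon=1$, then $W$ is a bundle on $X$. Put
$$\mu_2=\begin{cases}
w_2(W)\in\{0,1\}&\text{if }\epsilon=1\text{ and }\mu_1=0,\\
0&\text{if }\epsilon=1\text{ and }\mu_1\neq0,\\
\omega_n&\text{if }\epsilon=-1.
\end{cases}$$
These are the invariants of \cite{Ol}. They are locally constant and invariant
under conjugation. They are also unchanged by twisting with a character,
because $n$ is even and $w_2(W\otimes L)=w_2(W)+w_1(W)w_1(L)$ for a real line
bundle $L$ on $X$. So they divide $\cR$ into open and closed subsets
$\cR(\mu_1,\mu_2)$, indexed by $3+2(2^{2g}-1)=2^{2g+1}+1$ pairs.

\subsection{Products of commutators}
Let $n\geq3$ be arbitrary, and let $S=\Spin(n)$, with Lie algebra $\lies$.
Write $\liez(\cdot)$ for centralizers in $\lies$. We use the following
textbook facts about compact simply connected groups \cite[IX, \S5]{Bo}. The
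centralizer in $S$ of any element is connected. The conjugacy classes are
parametrized by a compact convex polytope $\Delta$, the alcove, on which the
centre acts by affine maps. The interior of $\Delta$ corresponds to the
\emph{regular} elements, those with $\liez(A)$ abelian, which therefore form a
connected dense open subset of $S$.

\begin{lemma}\label{twist}
Let $\liet\subset\lies$ be an abelian subalgebra. Every pair $(A,B)\in S^2$
can be joined, by a path along which $[A,B]$ is constant, to a pair with
$\liet\cap\liez(A,B)=0$.
\end{lemma}

\begin{proof}
Suppose that $\liea=\liet\cap\liez(A,B)$ contains some $\xi\neq0$. It suffices
to lower $\dim\liea$. The commuting operators $\ad\xi$ and $\Ad A$ have a
common eigenvector $u\in\lies\otimes\C$ with $[\xi,u]=\ii\lambda u$,
$\lambda\neq0$. Replacing $A$ by $Ae^{s\xi}$ changes neither $[A,B]$ nor
$\liea$, so we may assume that $\Ad(A)u=u$. Then $v=u+\bar u\neq0$ lies in
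$\liez(A)$, and so $[A,Be^{tv}]=[A,B]$ for all $t$.

Put $\liea_t=\liet\cap\liez(A,Be^{tv})$, and suppose that
$\dim\liea_t\geq\dim\liea$ for all $t$. Every limit of the $\liea_t$ as
$t\to0$ is contained in $\liea$, hence equal to it. So there are
$\xi_t\in\liea_t$ tending to $\xi$. The element
$$\Ad(e^{tv})\xi_t-\xi_t=\Ad(B^{-1})\xi_t-\xi_t$$
commutes with $\xi$, because $\xi_t$ and $B$ do. Dividing by $t$ and letting
$t\to0$ gives $0=[\xi,[v,\xi]]=\lambda^2v$, a contradiction.
\end{proof}

\begin{proposition}\label{fibres}
Let $M$ be the set of tuples $(A_1,B_1,\dots,A_g,B_g)$ with $B_2$ in a given
component of $\Pin(n)$ and all other entries in $S$. Let $c:M\to S$ be the
product of commutators, and let $z$ be central in $S$. Then $c^{-1}(z)$ is
connected, and it contains a tuple whose centralizer in $\lies$ is zero.
\end{proposition}

\begin{proof}
Let $p:M\to S^{2g-3}$ forget $A_1,B_1,B_2$, and let $U\subset S^{2g-3}$ be the
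connected dense open set where $A_2$ is regular.

\emph{Step 1. If $C$ is a component of any fibre of $c$ and $p(C)$ meets $U$,
then $p(C)=S^{2g-3}$.}
Let $x\in C$ with $p(x)\in U$, and trivialize $TS$ by right translations. The
derivative of $c$ along $(A_1e^{tu},B_1e^{tv})$ is
$$\Ad(A_1)(1-\Ad B_1)u+\Ad(A_1B_1)(1-\Ad A_1^{-1})v.$$
Taking orthogonal complements, we see that these vectors fill
$\liez(A_1,B_1)^\perp$. In the same way, the derivatives in $B_2$ fill
$\liet^\perp$, where $\liet=\Ad([A_1,B_1]A_2B_2)\,\liez(A_2)$ is abelian. By
Lemma \ref{twist} we can move $x$ inside $C$, changing neither $p(x)$ nor
$\liet$, until these two subspaces span $\lies$. The implicit function theorem
then shows that $p(C)$ is a neighbourhood of $p(x)$. Since $p(C)$ is compact,
it contains $U$ and its closure.

\emph{Step 2. If $C$ is a non-empty open and closed subset of $c^{-1}(z)$,
then $p(C)=S^{2g-3}$.}
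Suppose that $y\notin p(C)$. Choose a compact neighbourhood $N$ of $C$ in $M$
which misses $p^{-1}(y)$ and the rest of $c^{-1}(z)$. Then
$z\notin c(\partial N)$. Take $x\in N\cap p^{-1}(U)$ so close to $C$ that
$c(x)\notin c(\partial N)$. The component of $x$ in its fibre stays in $N$, so
it misses $p^{-1}(y)$. This contradicts Step 1.

\emph{Step 3. The set $c^{-1}(z)\cap p^{-1}(1,\dots,1)$ is non-empty and
connected.}
It is the product of a component of $\Pin(n)$ with the compact set
$P=\{(A,B)\in S^2:BAB^{-1}=z^{-1}A\}$. The elements $A$ which occur in $P$ are
those whose class lies in the fixed set $\Delta^z$, which is convex and
contains the barycentre. So they form a connected set, the image of
$S\times\Delta^z$. For each such $A$, the possible $B$ form a coset of its
connected centralizer. Hence $P$ is non-empty and connected.

By Steps 2 and 3, $c^{-1}(z)$ is connected and contains a tuple with $A_2$
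regular. Lemma \ref{twist}, applied to $(A_1,B_1)$ and $\liez(A_2)$, gives the
last assertion.
\end{proof}

\begin{corollary}\label{orth}\mbox{}
\begin{enumerate}
\item For $n\geq4$ even, the classes of orthogonal representations form a
non-empty connected subset of each $\cR(\mu_1,\mu_2)$.
\item An orthogonal representation of any rank has an orthogonal deformation
with an absolutely irreducible summand.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix the character $\det\rho:\Gamma\to\{\pm1\}$. The mapping class group is
transitive on $H^1(X,\Z_2)\setminus\{0\}$, so we may choose the standard
generators so that this character is trivial on all of them except possibly
$b_2$. For $n\geq3$, the orthogonal representations with this determinant are
then the images of the sets $c^{-1}(z)$, with $z$ lying over $\pm I$.

(1) If $\mu_1=0$, the values $\mu_2=0,1,\omega_n$ correspond to
$z=1,-1,\pm\omega_n$. Conjugation by an element of $\Pin(n)\setminus S$
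exchanges the fibres over $\pm\omega_n$, so these have the same image in
$\cR$. If $\mu_1\neq0$, the values $\mu_2=0,\omega_n$ correspond to
$z=\pm1,\pm\omega_n$. Replacing $A_2$ by $\omega_nA_2$ now exchanges the
fibres over $z$ and $-z$, so these have the same image in $\cR$. In every case
the set in question is the image of a single fibre.

(2) An irreducible orthogonal representation which is not absolutely
irreducible commutes with a non-zero skew matrix. So for $n\geq3$ the last
assertion of Proposition \ref{fibres} applies. For $n=2$ such a representation
takes values in $\SO(2)$ and deforms to the trivial one. The case $n=1$ is
clear.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy functional}\label{energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\rho$ is a minimal representation of any rank, with a
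harmonic metric $h$. We work over $\F=\R$, or over $\F=\C$ when a complex
structure $J$ commuting with $\rho$ has been specified; in the latter case
$h$ is taken $J$-invariant, so that $D$ and $\psi$ commute with $J$. Let
$\lieg=\End_\F W$, and let $\lieg_0$ be its subbundle of $\F$-trace zero. The
real trace form is non-degenerate on both. By Poincar\'e duality, a form with
values in either bundle is exact if and only if it pairs to zero with all the
closed forms of complementary degree.

\subsection{Deformations of flat connections}

\begin{definition}
A closed form $\alpha\in\Omega^1(\lieg)$ is \emph{admissible} if, for every
non-zero parallel section $s$ of $\lieg_0$, we have
$\int_X\tr(s\,\alpha\wedge\alpha)=0$ and $[s,\alpha]$ is not exact.
\end{definition}

We call $\rho$ \emph{simple} if there is no such $s$, so that every closed
form is admissible. By Schur's lemma this holds if $\F=\R$ and $\rho$ is
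absolutely irreducible, or if $\F=\C$ and $\rho$ is irreducible over $\C$.

\begin{lemma}\label{integrate}
If $\alpha$ is admissible, there is a curve of flat $C^1$ connections
$\nabla+a_t$ with $a_t=t\alpha+O(t^2)$.
\end{lemma}

\begin{proof}
Put $a=t(\alpha+c+tb)$. Here $b$ is a $\lieg_0$-valued $1$-form of Sobolev
class $L^2_3\subset C^1$, and $c$ lies in a finite-dimensional space of closed
forms representing $H^1(X,\lieg_0)$. The connection $\nabla+a$ is flat if
$$\nabla b+(\alpha+c+tb)\wedge(\alpha+c+tb)=0,$$
an equation in $\lieg_0$-valued $2$-forms of class $L^2_2$. By the first
condition on $\alpha$, it has a solution with $t=0$ and $c=0$. The derivative
in $(b,c)$ at this solution is
$(\dot b,\dot c)\mapsto\nabla\dot b+\alpha\wedge\dot c+\dot c\wedge\alpha$.
The cokernel of $\nabla$ is dual to the finite-dimensional space of parallel
sections of $\lieg_0$. So if the derivative were not onto, some parallel
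$s\neq0$ would satisfy $\int_X\tr([s,\alpha]\wedge\dot c)=0$ for all $\dot c$,
and $[s,\alpha]$ would be exact. Hence it is onto, and the implicit function
theorem gives the curve.
\end{proof}

The action of $\Gamma$ on the parallel sections of $\nabla+a_t$ is a
deformation of $\rho$. For it, $h$ has energy $\|\psi+a_t^\sym\|^2$, where
$a^\sym$ denotes the symmetric part of $a$. Since $\rho$ is minimal,
\begin{equation}\label{ineq}
2\int_X\tr(a_t\wedge*\psi)+\|a_t^\sym\|^2\geq0.
\end{equation}

\subsection{Gradings}
A \emph{grading} is a skew section $\xi$ of $\lieg$ such that
$\nabla\xi=*\psi$.

\begin{lemma}\label{grading}
If $\rho$ is minimal and simple, it has a grading.
\end{lemma}

\begin{proof}
The term of order $t$ in \eqref{ineq} must vanish, so
$\int_X\tr(\alpha\wedge*\psi)=0$ for all closed $\alpha$. Hence
$*\psi=\nabla\xi$ for some section $\xi$ of $\lieg$. In a local orthonormal
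frame $e_1,e_2$ of $TX$, the equations $D{*\psi}=0$ and $D\psi=0$ give
$$\nabla^*\nabla=D^*D+\sum_j(\ad\psi(e_j))^2,\qquad
\nabla^*(*\psi)=\sum_j[\psi(e_j),(*\psi)(e_j)].$$
So $\nabla^*\nabla$ preserves symmetric and skew sections, and
$\nabla^*\nabla\xi$ is skew. Thus $\nabla^*\nabla\xi^\sym=0$, so
$\nabla\xi^\sym=0$, and $\xi-\xi^\sym$ is a grading.
\end{proof}

Let $\xi$ be a grading. The skew and symmetric parts of $\nabla\xi=*\psi$ say
that $D\xi=0$ and $[\xi,\Phi]=\ii\,\Phi$. So $V$ is the orthogonal sum of
$D$-parallel subbundles $V_j$, on which $\xi=\ii\,j$, and
$$\Phi(V_j)\subset V_{j+1}\otimes K,\qquad \overline{V_j}=V_{-j}\cong V_j^*.$$
We call $j\in\R$ the \emph{weight}. The form $Q$ identifies $\End V$ with
$V\otimes V$, the skew endomorphisms with $\Lambda^2V$, and the symmetric ones
with $\Sym^2V$. Let $\Lambda_k\subset\Lambda^2V$ and $\Sigma_k\subset\Sym^2V$
be the parts of total weight $k$, on which $\ad\xi=\ii\,k$.

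\begin{lemma}\label{negative}
Let $\rho$ be minimal with a grading, and let $k>0$. If
$\eta\in\Omega^{0,1}(\Lambda_k)\oplus\Omega^{1,0}(\Sigma_{k+1})$ and
$\alpha=\eta+\bar\eta$ is admissible, then $\eta=0$.
\end{lemma}

\begin{proof}
If $\nabla+a$ is flat, then $\nabla a=-a\wedge a$, and Stokes' theorem gives
$$2\int_X\tr(a\wedge\nabla\xi)=-2\int_X\tr(\xi\,a\wedge a)
=\int_X\tr(a\wedge[\xi,a]).$$
So the left side of \eqref{ineq} equals $q(a_t)$, where $q$ is the quadratic
form
$$q(a)=\int_X\tr(a\wedge[\xi,a])+\|a^\sym\|^2.$$
Dividing by $t^2$ and letting $t\to0$, we get $q(\alpha)\geq0$. Let $\alpha'$
and $\alpha''$ be the skew and symmetric parts of $\alpha$. The types and
weights of $\eta$ give $[\xi,\alpha]=k\,{*\alpha'}-(k+1)\,{*\alpha''}$. The
trace form is negative on skew matrices and positive on symmetric ones, so
$$q(\alpha)=-k\|\alpha'\|^2-(k+1)\|\alpha''\|^2+\|\alpha''\|^2
=-k\|\alpha\|^2.$$
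Hence $\alpha=0$, and $\eta=(\alpha')^{0,1}+(\alpha'')^{1,0}=0$.
\end{proof}

\subsection{Irreducible minima}

\begin{definition}
A semisimple representation is \emph{Fuchsian} if it has a harmonic metric and
a grading such that $V=V_{-m}\oplus V_{-m+1}\oplus\dots\oplus V_m$, where
$m=(n-1)/2$, each $V_j$ is a line bundle, and $\Phi:V_j\to V_{j+1}\otimes K$
is an isomorphism for $j<m$.
\end{definition}

Write $\chi=h^0-h^1$. Since $g\geq2$, the Riemann--Roch theorem shows that a
non-zero holomorphic bundle on $X$ of degree $\leq0$ has $\chi<0$. By Theorem
\ref{harm}(2), this applies to $\Lambda^2N$ and to $N\otimes N'$, for
$\Phi$-invariant subbundles $N,N'\subset V$.

\begin{proposition}\label{irred}
Let $\rho$ be minimal and absolutely irreducible, with $n\geq3$ and
$E(\rho)>0$. Then $\rho$ is Fuchsian.
\end{proposition}

\begin{proof}
Take a grading. The flat connection restricts to an operator
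$$\nabla:\Omega^{0,1}(\Lambda_k)\oplus\Omega^{1,0}(\Sigma_{k+1})
\longrightarrow\Omega^2(\Lambda_k)\oplus\Omega^2(\Sigma_{k+1}),$$
which sends $(\beta,\phi)$ to
$(D\beta+[\bar\Phi,\phi],\,D\phi+[\Phi,\beta])$. Up to terms of order zero,
this is the direct sum of the conjugate of $\bar\partial$ on
$\Lambda_k^*\otimes K$ and of $\bar\partial$ on $\Sigma_{k+1}\otimes K$. So it
is elliptic, of index $\chi(\Sigma_{k+1}\otimes K)-\chi(\Lambda_k)$. By Lemma
\ref{negative} it is injective for $k>0$. Therefore
\begin{equation}\label{chi}
\chi(\Sigma_{k+1}\otimes K)\leq\chi(\Lambda_k)\qquad\text{for all }k>0.
\end{equation}

Let $m>0$ be the top weight, and put $F_r=V_{m-r}$. A sum of weight bundles
which is preserved by $\Phi$ and by its adjoint is parallel. So, by
irreducibility, $V=F_0\oplus\dots\oplus F_{2m}$, and
$\Phi:F_r\to F_{r-1}\otimes K$ is non-zero for $0<r\leq2m$. For $k=2m$,
\eqref{chi} reads $0\leq\chi(\Lambda^2F_0)$. Since $F_0$ is $\Phi$-invariant,
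it is a line bundle.

Let $0<r<2m$, and assume inductively that $\Phi:F_j\to F_{j-1}\otimes K$ is an
isomorphism for $0<j<r$. Then $F_0,\dots,F_{r-1}$ are line bundles, so
$$\Lambda_{2m-r}\cong\bigoplus_{0\leq j<r/2}F_j\otimes F_{r-j},\qquad
\Sigma_{2m-r+1}\otimes K\cong
\bigoplus_{0\leq j<r/2}F_j\otimes F_{r-j-1}\otimes K.$$
The summands with $j>0$ are isomorphic in pairs, and cancel in \eqref{chi}.
Let $N$ be the kernel of $\Phi:F_r\to F_{r-1}\otimes K$. The cokernel is a
torsion sheaf, say of length $\ell$ on $X$. What is left of \eqref{chi} is
$$0\leq\chi(F_0\otimes F_r)-\chi(F_0\otimes F_{r-1}\otimes K)
=\chi(F_0\otimes N)-\ell.$$
As $F_0$ and $N$ are $\Phi$-invariant, this forces $N=0$ and $\ell=0$, which
completes the induction.

Finally, $F_{2m}\cong F_0^*$ is also a line bundle, so $2m=n-1\geq2$. The
remaining map $F_{2m}\to F_{2m-1}\otimes K$ is the $Q$-transpose of
$F_1\to F_0\otimes K$, which has been shown to be an isomorphism.
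\end{proof}

\subsection{Reducible minima}

\begin{proposition}\label{red}
A minimal representation with $E(\rho)>0$ is absolutely irreducible.
\end{proposition}

\begin{proof}
We first exclude two special cases:
\begin{enumerate}
\item[(a)] $\rho$ commutes with a complex structure $J$ and is irreducible
over $\F=\C$;
\item[(b)] $\rho$ is the sum of two non-isomorphic absolutely irreducible
representations, and $\F=\R$.
\end{enumerate}
In case (a), Lemma \ref{grading} gives a grading, and we let $V',V''$ be the
eigenbundles of $J$. In case (b), both summands are minimal. We add their
harmonic metrics and their gradings, and let $V',V''$ be their
complexifications. In both cases $D$, $\Phi$ and $\xi$ preserve the splitting
$V=V'\oplus V''$.

Let $m',m''$ be the top weights of $V',V''$, and put $k=m'+m''$. In case (a),
$V''=\overline{V'}$, so $k$ is the difference between the extreme weights of
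either summand. In case (b), the weights of each summand are symmetric about
$0$. As $\Phi\neq0$, we have $k>0$ in both cases. The bundle
$$T=V'_{m'}\wedge V''_{m''}\subset\Lambda_k$$
is $D$-parallel and commutes with $\Phi$, because $\Phi$ kills both factors.
Moreover $\chi(T)<0$, so $\overline T\otimes K\cong T^*\otimes K$ has a
non-zero holomorphic section. Its conjugate $\beta\in\Omega^{0,1}(T)$
satisfies $\nabla\beta=D\beta+[\Phi,\beta]=0$. We claim that
$\alpha=\beta+\bar\beta$ is admissible, contradicting Lemma \ref{negative}.

In case (a), $J$ is skew and has opposite eigenvalues on the two factors of
$T$. So $\alpha$ commutes with $J$, and it is admissible because $\rho$ is
simple. In case (b), a non-zero parallel section $s$ of $\lieg_0$ acts by
distinct real scalars on the two summands. Thus $s$ is symmetric, while
$\alpha\wedge\alpha$ has skew values, and so $\tr(s\,\alpha\wedge\alpha)=0$.
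If $[s,\alpha]$ were exact, so would be $\alpha$, which is a multiple of
$[s,[s,\alpha]]$. But $*\alpha=\ii(\beta-\bar\beta)$ is closed, and
$\int_X\tr(\alpha\wedge*\alpha)=-\|\alpha\|^2\neq0$. This proves the claim.

Now let $\rho$ be any minimal representation with $E(\rho)>0$. Its summands
are minimal. An irreducible representation which is not absolutely irreducible
falls under (a), so every irreducible summand of positive energy is absolutely
irreducible. Let $\rho_1$ be one of these, and suppose that there is a further
irreducible summand $\rho_2$. If $E(\rho_2)=0$, then $\rho_2$ is conjugate to
an orthogonal representation. Deforming it among such representations keeps
$\rho_1\oplus\rho_2$ minimal, so by Corollary \ref{orth}(2) we may replace it
with an absolutely irreducible summand of a deformation. In every case we
obtain a minimal sum $\rho_1\oplus\rho_2$, of positive energy, with both
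summands absolutely irreducible. If $\rho_1\not\cong\rho_2$, this is case (b).
If $\rho_1\cong\rho_2$, the sum is $\rho_1\otimes_\R\C$, which is case (a).
Hence $\rho=\rho_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hitchin component}\label{hitchin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\geq3$. We shall meet $\Gamma$-equivariant holomorphic line bundles $N$
on $\widetilde X$ with $N^2\cong K^{n-1}$. Since $\widetilde X$ is simply
connected, any two of them differ by a character $\Gamma\to\{\pm1\}$. In
particular there are finitely many, all of degree $(n-1)(g-1)$. For $n$ even,
put
$$z_0=(g-1)n^2/4\bmod 2.$$

\begin{lemma}\label{fuchs}
The Fuchsian representations define exactly one point of $\cR$. For $n$ even,
it lies in $\cR(0,z_0)$.
\end{lemma}

\begin{proof}
Lift the uniformization of $X$ to $\SL(2,\R)$. The identity map of the
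hyperbolic plane is a harmonic metric, for which $V_{\mp1/2}=K^{\pm1/2}$ and
$\Phi:V_{-1/2}\to V_{1/2}\otimes K$ is an isomorphism \cite{Hi87}. The
$(n-1)$-th symmetric power is therefore Fuchsian, with $V_j=K^{-j}$,
$\epsilon=1$ and determinant one. For $n$ even, its real bundle $W$ is
isomorphic to $\bigoplus_{j>0}V_j$, which has degree $-(g-1)n^2/4$. So
$w_2(W)=z_0$.

For any Fuchsian representation, the pair $(V,\Phi)$ is determined by
$N=V_{-m}$, and $\Phi^{n-1}$ gives $N^2\cong K^{n-1}$. So, given two Fuchsian
representations, we can twist one by a character $\Gamma\to\{\pm1\}$ to get an
isomorphism $(V,\Phi)\cong(V',\Phi')$. Its graph is an invariant subbundle of
$V\oplus V'$ of degree $0$, which is parallel by Theorem \ref{harm}(2). The
representations are then isomorphic over $\C$, hence over $\R$.
\end{proof}

\begin{proposition}\label{separate}
The component of $\cR$ which contains the Fuchsian point contains no class of
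an orthogonal representation.
\end{proposition}

\begin{proof}
Consider the following condition on a semisimple $\rho$, modelled on the
bundles of \cite[\S3]{Hi92}: there is a holomorphic line subbundle
$N\subset V$ such that every non-zero $v\in N$ satisfies
\begin{equation}\label{cond}
Q(\Phi^kv,v)=0\quad(0\leq k\leq n-2),\qquad Q(\Phi^{n-1}v,v)\neq0.
\end{equation}
Twisting $\rho$ by a character tensors $(V,Q)$ with an orthogonal line bundle
and adds a scalar form to $\Phi$. So, by Theorem \ref{harm}(1), the condition
depends only on $[\rho]$. It holds for Fuchsian representations, with
$N=V_{-m}$. It fails for orthogonal ones, which have $\Phi=0$. It is therefore
enough to show that it is open and closed among semisimple representations.

Let $\rho_i\to\rho$ be semisimple. By Theorem \ref{harm}(3) and Remark
\ref{identify}, after conjugating and passing to a subsequence, we may assume
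that $(\bar\partial_i,Q_i,\Phi_i)\to(\bar\partial,Q,\Phi)$ smoothly on a fixed
bundle. This does not change the class $[\rho]$ of the limit, as $\cR$ is
Hausdorff. Note that the equalities in \eqref{cond} make the Gram matrix of
$v,\Phi v,\dots,\Phi^{n-1}v$ anti-triangular, with determinant
$\pm Q(\Phi^{n-1}v,v)^n$. Given these equalities, the last condition in
\eqref{cond} thus says that these $n$ vectors form a basis.

Suppose that $\rho$ satisfies the condition. The equalities in \eqref{cond}
define $n-1$ quadrics in $\mathbb P(V_x)$. They meet transversally at the
point $N_x$, since their differentials $2Q(\Phi^kv,\cdot)$ are independent. By
the implicit function theorem and the compactness of $X$, for large $i$ the
quadrics of $(Q_i,\Phi_i)$ have a unique common point near $N_x$, and it
depends $\bar\partial_i$-holomorphically on $x$. So $\rho_i$ satisfies the
condition.

Suppose instead that every $\rho_i$ satisfies it, with a line bundle $N_i$.
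By \eqref{cond}, $N_i^2\cong K^{n-1}$, so we may assume that all the $N_i$ are
isomorphic to one bundle $N$. Scale the inclusions $N\to V$ to have unit $L^2$
norm. By elliptic estimates, a subsequence converges to a non-zero holomorphic
map $v:N\to V$ satisfying the equalities in \eqref{cond}. Let $r\geq1$ be
maximal such that the maps $\Phi^kv:N\otimes K^{-k}\to V$, for $0\leq k<r$,
are generically independent. They generate a $\Phi$-invariant subbundle of
degree at least
$$\sum_{k=0}^{r-1}\deg(N\otimes K^{-k})=r(n-r)(g-1).$$
By Theorem \ref{harm}(2), $r=n$. Hence $Q(\Phi^{n-1}v,v)$ is not identically
zero. It is a holomorphic section of the trivial bundle
$N^{-2}\otimes K^{n-1}$, so it vanishes nowhere. Thus $v(N)$ is a line
subbundle satisfying \eqref{cond}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected components of the space of representations}
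%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove Theorem \ref{intro} in the detailed form given in \cite{Ol}.

\begin{theorem}\label{main}
Let $g\geq2$, let $n\geq4$ be even, and let $z_0=(g-1)n^2/4\bmod2$. All the
spaces $\cR(\mu_1,\mu_2)$ are non-empty, and:
\begin{enumerate}
\item for $\mu_1\neq0$, the space $\cR(\mu_1,0)$ is connected;
\item for $w_2\in\{0,1\}$ different from $z_0$, the space $\cR(0,w_2)$ is
connected;
\item the space $\cR(0,z_0)$ has exactly two components;
\item for every $\mu_1$, the space $\cR(\mu_1,\omega_n)$ is connected.
\end{enumerate}
In total, $\cR$ has $2^{2g+1}+2$ connected components.
\end{theorem}

\begin{proof}
By Lemma \ref{exist}, each component contains the class of a minimal
representation $\rho$. If $E(\rho)=0$, the harmonic metric is parallel, and
$\rho$ is conjugate to an orthogonal representation. Otherwise $\rho$ is
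Fuchsian, by Propositions \ref{red} and \ref{irred}.

By Corollary \ref{orth}(1), each of the $2^{2g+1}+1$ open and closed sets
$\cR(\mu_1,\mu_2)$ has exactly one component containing orthogonal classes.
By Lemma \ref{fuchs} and Proposition \ref{separate}, there is exactly one
further component, and it lies in $\cR(0,z_0)$.
\end{proof}

\begin{remark}
For $n\geq3$ odd, $\PGL(n,\R)\cong\SL(n,\R)$. By Proposition \ref{fibres}, the
orthogonal classes then form two connected sets, distinguished by $w_2$. The
same proof therefore recovers Hitchin's count of three components \cite{Hi92}.
It does not apply to $n=2$, where Proposition \ref{irred} fails; for that case
see \cite{Xia}.
\end{remark}

\end{document}
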